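# Exterior data as interior sources: a short proof of uniqueness for semilinear nonlocal wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Tyni and Zimmermann proved that partial exterior measurements for $\partial_t^2u+(-\Delta)^su+f(x,u)=0$ determine a homogeneous nonlinearity $f$. We give a short, self-contained proof that needs no linearization, no adjoint equation and no Runge theorem for the linear wave equation. Exterior data act as interior sources, these sources are dense, and every function in a simple explicit family solves the nonlinear equation for some source. The proof does not use homogeneity, so it applies to the whole class of nonlinearities for which those authors solve the forward problem.

## 1. The theorem

Let $n\ge1$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $T>0$, and let $s>0$ be a non-integer. Write $\Omega_e=\mathbb R^n\setminus\overline\Omega$ and $A_T=A\times(0,T)$. For $\varphi\in C_c^\infty((\Omega_e)_T)$, consider

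$$
\begin{cases}
\partial_t^2u+(-\Delta)^su+f(x,u)=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\partial_tu(0)=0&\text{in }\Omega.
\end{cases}\tag{1}
$$

We call $f:\Omega\times\mathbb R\to\mathbb R$ *admissible* if it satisfies the standing assumptions of [1]:

**(i)** $f$ and $\partial_\tau f$ are Carathéodory functions, $f(\cdot,0)\in L^2(\Omega)$, and
$$|\partial_\tau f(x,\tau)|\le C(|a(x)|+|\tau|^r)$$
for some $a\in L^p(\Omega)$ and $r\ge0$. Here $p\ge n/s$ and $r\le 2s/(n-2s)$ if $2s<n$; $p>2$ if $2s=n$; and $p\ge2$ if $2s>n$.

**(ii)** $F(x,\tau):=\int_0^\tau f(x,\rho)\,d\rho\ge -C_1$ for some constant $C_1\geq 0$.

The Dirichlet-to-Neumann map $\Lambda_f\varphi=(-\Delta)^su|_{(\Omega_e)_T}$ is defined by

$$
\langle\Lambda_f\varphi,\psi\rangle=\int_{\mathbb R^n_T}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}\psi=\int_{\mathbb R^n_T}u\,(-\Delta)^s\psi,
\qquad\psi\in C_c^\infty((\Omega_e)_T).
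$$

**Theorem 1.** *Let $f_1,f_2$ be admissible, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Suppose that*

$$
\Lambda_{f_1}\varphi=\Lambda_{f_2}\varphi\quad\text{on }(W_2)_T\tag{2}
$$

*for every $\varphi\in C_c^\infty((W_1)_T)$. Then $f_1(x,\tau)=f_2(x,\tau)$ for almost every $x\in\Omega$ and all $\tau\in\mathbb R$.*

### Previous results

Ghosh, Salo and Uhlmann [2] introduced the method of unique continuation and Runge approximation for fractional inverse problems. Kow, Lin and Wang [3] treated the linear wave equation.

The main theorem of Lin, Tyni and Zimmermann [1, Theorem 1.1] is Theorem 1 under three further hypotheses: $F_j\ge0$, the $f_j$ are $(r+1)$-homogeneous in $\tau$, and $0<r\le1$. (The conditions on $p$ printed in [1] overlap at $2s=n$. This does not affect their theorem, since for such homogeneous $f$, rescaling $\tau$ shows that (i) holds with $a=0$.) Their proof combines:

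- the unique continuation theorem of [2];
- a Runge theorem for the linear wave equation, proved with an adjoint problem and a viscous regularization;
- a small-amplitude expansion, with a remainder bound from the nonlinear energy identity;
- continuity of Nemytskii operators from $L^2$ to $L^{2/(r+1)}$.

In [4] the same authors prove a stronger Runge theorem using very weak solutions. With it they remove the restriction $r\le1$ and treat polyhomogeneous nonlinearities. Related results cover damped [5], third-order [6] and weakly viscous [7] equations. All of these rest on a Runge theorem for a linear evolution equation.

### What is new

We approximate sources rather than solutions. Density of the sources is a fact about the kernel $|x-y|^{-n-2s}$ and involves no evolution equation (Lemma 2). The only other ingredient is the standard Grönwall estimate (Lemma 3). These two lemmas replace all four items above. Step 1 of Section 3, which shows that equal measurements give equal solutions, is the step we share with [1].

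The three extra hypotheses are never used. To my knowledge, Theorem 1 was not previously known without a structural assumption such as polyhomogeneity.

Sections 2 and 3 contain the whole proof and rely only on textbook analysis. Two supplements follow: Section 4 concerns small inputs, and the appendix proves the existence of solutions, which the statement of the theorem presupposes.

## 2. Two lemmas

Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\Omega)$. Functions on $\Omega$ are extended by zero, and $f(v)$ means $f(\cdot,v(\cdot))$. Let $V=\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. Since $\Omega$ is Lipschitz, $V$ consists of the $H^s$ functions that vanish in $\Omega_e$ [8, Theorem 3.29]. By the Poincaré inequality, we may give $V$ the inner product
$$(v,\eta)_V=\int_{\mathbb R^n}(-\Delta)^{s/2}v\,(-\Delta)^{s/2}\eta.$$

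For $h\in L^2(\Omega_T)$, an *$f$-solution with source $h$* is a function $v\in C([0,T];V)\cap C^1([0,T];L^2(\Omega))$ such that $v(0)=v'(0)=0$ and

$$
\frac{d^2}{dt^2}(v,\eta)+(v,\eta)_V+(f(v),\eta)=(h,\eta)\quad\text{in }\mathscr D'(0,T),\text{ for all }\eta\in V.\tag{3}
$$

Since $\varphi$ vanishes in $\Omega_T$, a function $u$ solves (1) in the sense of [1] exactly when $v=u-\varphi$ is an $f$-solution with source

$$
h_\varphi:=-(-\Delta)^s\varphi\,\big|_{\Omega_T}.
$$

This source does not depend on $f$.

**Lemma 2 (the sources are dense).** *For every nonempty open set $W\subset\Omega_e$, the subspace $\{h_\varphi:\varphi\in C_c^\infty(W_T)\}$ is dense in $L^2(\Omega_T)$.*

This is a form of the known antilocality of $(-\Delta)^s$; compare [2, Theorem 1.2] and [9, Lemma 2.2]. We prove it directly, by a moment argument in the spirit of M. Riesz [10]. A similar passage to a heat kernel appears in [11].

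*Proof.* Put $\alpha=n+2s$. Away from the origin,

$$
\Delta|x|^{-\beta}=\beta(\beta+2-n)|x|^{-\beta-2},\tag{4}
$$

and the coefficient is nonzero for $\beta>n$. For $\psi\in C_c^\infty(W)$ and $y\in\Omega$,

$$
(-\Delta)^s\psi(y)=c\int_W\psi(x)|x-y|^{-\alpha}\,dx,\qquad c=c(n,s)\ne0.\tag{5}
$$

For $s<1$ this is the usual singular integral formula. For $s>1$ it follows from that case by applying $(-\Delta)^{\lfloor s\rfloor}$ and using (4).

Let $G\in L^2(\Omega_T)$ be orthogonal to every $h_\varphi$. Fix $\chi\in C_c^\infty(0,T)$ and put $g=\int_0^T\chi(t)G(\cdot,t)\,dt$. It suffices to show that $g=0$. Taking $\varphi=\chi(t)\psi(x)$ and using (5), we obtain the case $k=0$ of

$$
\int_\Omega g(y)|x-y|^{-\alpha-2k}\,dy=0,\qquad x\in W,\quad k=0,1,2,\dots
$$

The other cases follow by applying $\Delta_x^k$ and using (4).

Fix $x\in W$. On $\overline\Omega$, the distance $|x-y|$ is bounded and bounded away from zero. By Weierstrass's theorem, $|x-y|^\alpha e^{-|x-y|^2}$ is therefore a uniform limit on $\overline\Omega$ of polynomials in $|x-y|^{-2}$. Hence

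$$
\int_\Omega g(y)e^{-|x-y|^2}\,dy=0,\qquad x\in W.
$$

This convolution is an entire function of $x$, so it vanishes on $\mathbb R^n$. Taking Fourier transforms gives $g=0$. ∎

For the second lemma, write $\|z(t)\|_E^2=\|z'(t)\|^2+\|z(t)\|_V^2$.

**Lemma 3 (continuous dependence).** *Let $f$ satisfy* (i).

(a) *The map $v\mapsto f(v)$ sends $V$ to $L^2(\Omega)$ and is Lipschitz on bounded sets.*

(b) *Let $w$ be an $f$-solution with source $h$. There is a constant $L=L(f,w)$ with the following property. If $v$ is an $f$-solution with source $\tilde h$, and $\delta(t)=\int_0^t\|\tilde h-h\|\,d\sigma$, then*
$$\|(v-w)(t)\|_E\le e^{LT}\delta(t)\qquad\text{whenever }e^{LT}\delta(t)<1.$$

*Proof.* (a) Take $q=n/s$, $q=\min(p,3)$ or $q=2$, according as $2s<n$, $2s=n$ or $2s>n$. Define $m$ by $1/q+1/m=1/2$. Then $a\in L^q(\Omega)$. Sobolev's embedding gives $\|v\|_{L^m}\le C\|v\|_V$ and $\||v|^r\|_{L^q(\Omega)}\le C\|v\|_V^r$; in the first case, note that $rq\le m=2n/(n-2s)$. By (i) and Hölder's inequality,

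$$
\|f(v)-f(w)\|\le C\big\|(|a|+|v|^r+|w|^r)\,|v-w|\big\|\le C\big(1+\|v\|_V^r+\|w\|_V^r\big)\|v-w\|_V.
$$

Since $f(0)\in L^2(\Omega)$, this proves (a).

(b) The embedding $V\subset L^2(\Omega)$ is compact and dense. By the spectral theorem, there are an orthonormal basis $(e_k)\subset V$ of $L^2(\Omega)$ and numbers $\omega_k>0$ such that $(z,\eta)_V=\sum_k\omega_k^2z_k\eta_k$ on $V$, where $z_k=(z,e_k)$.

Put $z=v-w$ and $G=\tilde h-h-f(v)+f(w)$. By (3), $z_k''+\omega_k^2z_k=G_k$ with zero initial data, so

$$
z_k'(t)+i\omega_kz_k(t)=\int_0^te^{i\omega_k(t-\sigma)}G_k(\sigma)\,d\sigma.\tag{6}
$$

Taking $\ell^2$ norms gives

$$
\|z(t)\|_E\le\int_0^t\|G\|\,d\sigma.\tag{7}
$$

Let $L$ be a Lipschitz constant for $f$ on the ball in $V$ of radius $1+\max_t\|w(t)\|_V$. As long as $\|z\|_E\le1$, we have
$$\|z(t)\|_E\le\delta(t)+L\int_0^t\|z\|_E\,d\sigma,$$
and Grönwall's inequality gives $\|z(t)\|_E\le e^{LT}\delta(t)$. The continuous function $\|z\|_E$ starts at $0$, so it cannot reach $1$ while $e^{LT}\delta(t)<1$. ∎

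## 3. Proof of Theorem 1

**Step 1: the two solutions coincide.** Fix $\varphi\in C_c^\infty((W_1)_T)$, and let $v_j$ be the $f_j$-solution with source $h_\varphi$. Condition (2) says that

$$
\int_{\Omega_T}(v_1-v_2)\,h_\psi=0\qquad\text{for all }\psi\in C_c^\infty((W_2)_T).
$$

By Lemma 2, $v_1=v_2=:v_\varphi$. Subtracting the two equations (3), and using continuity in $t$, we get

$$
f_1(v_\varphi(t))=f_2(v_\varphi(t))\quad\text{in }L^2(\Omega),\qquad0\le t\le T.\tag{8}
$$

**Step 2: choose a solution and read off its source.** Let $\zeta\in C_c^\infty(\Omega)$, and put

$$
w(x,t)=(t/T)^2\zeta(x),\qquad h=\big(\partial_t^2w+(-\Delta)^sw\big)\big|_{\Omega_T}+f_1(w)\in L^2(\Omega_T).
$$

By construction, $w$ is an $f_1$-solution with source $h$. Lemma 2 provides $\varphi_k\in C_c^\infty((W_1)_T)$ with $h_{\varphi_k}\to h$ in $L^2(\Omega_T)$. By Lemma 3(b), $v_{\varphi_k}(T)\to w(T)=\zeta$ in $V$. By Lemma 3(a), we may pass to the limit in (8):

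$$
f_1(x,\zeta(x))=f_2(x,\zeta(x))\qquad\text{for a.e. }x\in\Omega.
$$

Now take $\zeta$ equal to a rational constant $\tau$ on a closed ball in $\Omega$. Countably many such balls cover $\Omega$. Hence, for $x$ outside one null set, $f_1(x,\tau)=f_2(x,\tau)$ for all rational $\tau$. By continuity, the same holds for all real $\tau$. ∎

## 4. Supplement: small inputs

The inputs $\varphi_k$ above need not be small, whereas the proof in [1] uses only inputs $\varepsilon\varphi$ with $\varepsilon\to0$. For homogeneous nonlinearities, the same lemmas recover this feature. In fact, two inputs of any amplitude suffice.

**Proposition 4.** *Let $f_1,f_2$ be admissible, with $f_j(x,\lambda\tau)=\lambda^{r+1}f_j(x,\tau)$ for all $\lambda>0$. Let $\varphi=\chi(t)\psi(x)\not\equiv0$, where $0\le\chi\in C_c^\infty(0,T)$ and $0\le\psi\in C_c^\infty(W_1)$. If (2) holds for $\varphi$ and for $-\varphi$, then $f_1=f_2$ in the sense of Theorem 1.*

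*Proof.* By (5), $h_\varphi=\chi(t)b(x)$, where $\kappa b>0$ in $\Omega$ for a fixed sign $\kappa\in\{\pm1\}$. Put $t_0=\min\operatorname{supp}\chi$ and $\theta(t)=\int_0^t(t-\sigma)\chi(\sigma)\,d\sigma$. Then $\theta''=\chi$, and $\theta$ vanishes up to $t_0$ and is positive and increasing afterwards.

Let $v=v_\varphi$ be as in Step 1. Since $f_1(0)=0$, Lemma 3 applies with $w=0$. For $t$ near $t_0$ it gives
$$\|v(t)\|_E+\|f_1(v(t))\|\le C\theta'(t),\qquad\text{and hence}\qquad\|v(t)\|\le C\theta(t).$$
Integrating (3) twice, we obtain, for each $\eta\in V$,

$$
|(v(t)-\theta(t)b,\eta)|\le C_\eta\int_{t_0}^t\theta\,d\sigma\le C_\eta(t-t_0)\theta(t).
$$

Since $V$ is dense in $L^2(\Omega)$, it follows that $v(t)/\theta(t)\rightharpoonup b$ weakly in $L^2(\Omega)$ as $t\downarrow t_0$.

Let $S=\{x\in\Omega:f_1(x,\kappa)\ne f_2(x,\kappa)\}$. By (8) and homogeneity, $\kappa v(t)\le0$ a.e. on $S$. Thus $\int_S\kappa b\le0$, so $S$ is null. The input $-\varphi$ treats $-\kappa$ in the same way, and homogeneity finishes the proof. ∎

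## Appendix: the map $\Lambda_f$ is well defined

We show that for admissible $f$, every $h\in L^2(\Omega_T)$ is the source of exactly one $f$-solution. The argument is standard, and it is the only place where (ii) is used. Uniqueness is Lemma 3(b) with $\delta=0$.

For $G\in L^2(\Omega_T)$, formula (6) defines a solution $z=KG$ of (3) with $f=0$ and source $G$. It satisfies (7). Summing the identities $\frac{d}{dt}|z_k'+i\omega_kz_k|^2=2G_kz_k'$ gives

$$
\|z(t)\|_E^2=2\int_0^t(G,z')\,d\sigma.\tag{9}
$$

Put $M=2C_1|\Omega|+\|h\|_{L^2(\Omega_T)}^2$ and fix $R>(Me^T)^{1/2}$. Let $P$ be the nearest-point projection of $V$ onto its closed ball of radius $R$. By Lemma 3(a), $v\mapsto f(Pv)$ is globally Lipschitz, with some constant $L>0$. By (7), the map $v\mapsto K(h-f(Pv))$ is a contraction on $C([0,T];V)$ in the norm $\sup_te^{-2Lt}\|v(t)\|_V$. Let $v$ be its fixed point.

As long as $\|v\|_V\le R$, we have $Pv=v$. For a.e. $x$, the function $v(x,\cdot)$ is absolutely continuous, so $\partial_tF(x,v)=f(x,v)\,\partial_tv$. Thus (9) and (ii) give

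$$
\|v(t)\|_E^2=2\int_0^t(h,v')\,d\sigma-2\int_\Omega F(x,v(t))\,dx\le M+\int_0^t\|v\|_E^2\,d\sigma.
$$

By Grönwall's inequality, $\|v(t)\|_E^2\le Me^T<R^2$. So $\|v\|_V$ never reaches $R$, and $v$ is an $f$-solution with source $h$ on $[0,T]$. ∎
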